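\documentclass[11pt]{amsart}

\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\nats}{\mathbb{N}}
\newcommand{\game}{\mathcal{G}}
\newcommand{\rgame}{\widehat{\mathcal{G}}}
\newcommand{\col}{\Omega}
\newcommand{\rcol}{\widehat{\Omega}}
\newcommand{\rsigma}{\widehat{\sigma}}
\newcommand{\init}{\mathrm{Init}}
\newcommand{\upd}{\mathrm{Upd}}
\newcommand{\up}{\mathbf{UP}}
\newcommand{\coup}{\mathbf{coUP}}
\newcommand{\np}{\mathbf{NP}}
\newcommand{\conp}{\mathbf{coNP}}
\newcommand{\exptime}{\mathbf{EXPTIME}}

\title[Games with Costs via Repeated Requests]{Parity and Streett Games with Costs\\ via Repeated Requests}
\author{Claude}
\date{Autonomous unpublished manuscript}

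\begin{document}

\begin{abstract}
Fijalkow and Zimmermann proved that in parity games with costs the first
player wins positionally and the winner can be decided in NP and coNP, and that
in Streett games with costs she wins with finite memory and deciding the winner
is EXPTIME-complete.

We give a short proof of these results, including the bounds on running time
and memory and the bounded variants of the games. One construction handles all
cases: incurring a cost repeats the open requests. The positional strategy is
read off a solution of a single classical parity game in one step.
\end{abstract}

\maketitle

\section{Introduction}

Parity and Streett conditions ask that almost all requests in an infinite play
be answered, but they allow the waiting times to grow without limit. The
finitary conditions of Chatterjee, Henzinger, and Horn~\cite{CHH09} forbid
this. Fijalkow and Zimmermann~\cite{FZ14} found a common generalization: moves
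carry costs, and Player~$0$ has to answer almost all requests within some bound
on the cost. These conditions are not $\omega$-regular, and Player~$1$ may need
infinite memory to violate them.

The main result of~\cite{FZ14} is that such games are nevertheless no harder
than their classical and finitary special cases. In parity games with costs,
Player~$0$ has positional winning strategies and the winner can be decided in
$\np\cap\conp$. In Streett games with costs, she has finite-state winning
strategies and the problem is $\exptime$-complete. In both cases, linearly many
calls to a solver for the classical games suffice.

The proof in~\cite{FZ14} has several layers. A \emph{bounded} variant of the
condition is relaxed to a Boolean combination of parity, co-B\"uchi, and
request-response conditions, which is reduced to a parity condition. The memory
added by the reduction is then eliminated, using a downward-closure property of
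the winning region. Finally, a fixed-point algorithm splits the arena into
bounded games and attractors, whose strategies are glued together. Mogavero,
Murano, and Sorrentino~\cite{MMS15} later gave a reduction to a single parity
game, which improves the complexity to $\up\cap\coup$. By itself, such a
reduction only provides finite-state strategies. For positional ones we know of
no earlier proof that avoids the passage through bounded games and attractors.

We reprove the result (Theorems~\ref{thm:parity} and~\ref{thm:streett}) using
two observations.

The first is that \emph{costs can be expressed as requests}. Let every costly
move raise the open requests once more. A request that stays open at infinite
cost then becomes infinitely many unanswered requests, which the classical
condition already forbids. Player~$0$ may also have the open requests
forgotten, but such a \emph{reset} counts as a request that is never answered.
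So no auxiliary winning condition is needed, and one argument for Player~$1$
covers parity and Streett conditions, bounded or not (Lemma~\ref{lem:one}).

The second is that \emph{the memory can be eliminated in the presence of
resets}. At each vertex, Player~$0$ acts as in the memory state with the fewest
resets ahead and, among those, with the largest open request. A look at the
cycles of a play shows both that this positional strategy satisfies the parity
condition and that it bounds the costs (Lemma~\ref{lem:positional}).

These two lemmas give the positional strategies and the complexity bound for
parity games with costs. They use no attractors, subgames, or closure
properties of winning regions, and determinacy comes out as a consequence
instead of being imported from Borel determinacy. Bounded games are just the
case without resets. For Streett games, a pumping argument takes the place of
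the second lemma. We also prove the $\exptime$ lower bound, which~\cite{FZ14}
quotes, so that we rely only on standard facts about games without costs and
about alternating Turing machines.

Several ingredients are borrowed. Tracking the largest open request, or the set
of open requests, and bounding costs by pumping are as in~\cite{FZ14}. Letting
Player~$0$ discard requests finitely often, so that one game suffices, is the
idea of~\cite{MMS15}. The growing thresholds in Lemma~\ref{lem:one} adapt the
restart argument of~\cite{CHH09,FZ14}. Playing as in the worst memory state is
how~\cite{FZ14} treats bounded games; see~\cite{CFH24} for the general
principle. The number of resets ahead is the leading component of a parity
progress measure~\cite{Jur00}. In other directions, the layered proof has been
extended to integer weights~\cite{SWZ19}, optimal cost bounds are studied
in~\cite{WZ17}, and Ohlmann~\cite{Ohl23} uses universal graphs to obtain
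positional strategies for finitary parity games on infinite arenas.

Section~\ref{sec:defs} fixes notation. Section~\ref{sec:reset} contains the
construction and the argument for Player~$1$. Sections~\ref{sec:parity}
and~\ref{sec:streett} deal with Player~$0$ under parity and Streett conditions,
respectively.

\section{Definitions}
\label{sec:defs}

An \emph{arena} is a finite directed graph $(V,E)$ without dead ends, with $V$
split into the vertices $V_0$ of Player~$0$ (she) and $V_1$ of Player~$1$ (he).
We write $n=|V|$ and $m=|E|$. A \emph{play} is an infinite path
$\rho=\rho_0\rho_1\cdots$, in which the owner of $\rho_k$ picks $\rho_{k+1}$. A
\emph{game} $\game$ adds a winning condition for Player~$0$; the plays that
violate it are won by Player~$1$.

A \emph{strategy} prescribes a player's moves as a function of the history. It
is \emph{positional} if it depends only on the current vertex. It is
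\emph{finite-state} of \emph{size}~$N$ if it depends only on the current vertex
and on the state of a deterministic automaton with at most $N$ states, which is
initialized from the first vertex and reads the edges traversed. The
\emph{winning region} $W_i(\game)$ consists of the vertices from which
Player~$i$ can force a win, and a winning strategy is \emph{uniform} if it wins
from all of them. The game is \emph{determined} if the two regions cover $V$.
To \emph{solve} it is to compute them.

\subsection{Winning Conditions}

Let $C$ be a finite set of \emph{types}, with sets $Q_c,P_c,I_c\subseteq V$ for
every $c\in C$. A play $\rho$ raises a \emph{request} of type $c$ at position
$j$ if $\rho_j\in Q_c$. The request is \emph{answered} at the first position
$k\ge j$ with $\rho_k\in P_c$; if there is none, put $k=\infty$. It is
\emph{open} at the positions $i$ with $j\le i<k$. Its \emph{cost} is the number
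of positions $i$ with $j<i\le k$ and $\rho_i\in I_c$. Thus an unanswered
request may have finite or infinite cost. A play satisfies
\begin{itemize}
\item the \emph{Streett condition} with pairs $(Q_c,P_c)_{c\in C}$ if all but
finitely many requests are answered or, equivalently, if for every $c$ it
visits $P_c$ infinitely often or $Q_c$ finitely often;
\item the \emph{cost-Streett condition} if, for some $b\in\nats$, all but
finitely many requests are answered and have cost at most $b$;
\item the \emph{bounded cost-Streett condition} if, in addition, no request has
infinite cost.\footnote{Each request is measured by the cost of its own type.
This is the reading of the definition that is used in the proofs
of~\cite{FZ14}.}
\end{itemize}
The first two conditions do not depend on finite prefixes of the play.

The \emph{parity}, \emph{cost-parity}, and \emph{bounded cost-parity}
conditions are the special cases given by a coloring $\col\colon V\to\nats$ and
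a set $I\subseteq V$. The types are the odd colors, and
\[
Q_c=\col^{-1}(c),\qquad
P_c=\{v\mid \col(v)\text{ is even and }\col(v)>c\},\qquad I_c=I.
\]
So the parity condition says that the largest color occurring infinitely often
is even. Games with these cost conditions are called \emph{(bounded) parity} and
\emph{Streett games with costs}. We denote by $d\ge1$ the number of colors in
the former and the number of pairs in the latter.

In~\cite{FZ14}, costs are first placed on edges, and the arena is then
normalized so that the cost of an edge depends only on its target. We have
started from this normal form, and $n$ and $m$ refer to it, as they do in the
proofs there. It is reached by subdividing edges with vertices that neither
raise nor answer requests, which affects neither the winner nor the size of
strategies.

\begin{exa}[cf.~\cite{CHH09,FZ14}]
\label{exa:loop}
Take a cycle of three vertices of Player~$1$, colored $1,0,2$ in this order,
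add a self-loop at the vertex of color $0$, and let $I=V$. Player~$1$ wins this
parity game with costs by taking the loop $j$ times in round $j$. He needs
infinite memory: a finite-state strategy produces an ultimately periodic play,
which either raises finitely many requests or answers all of them with bounded
cost.
\end{exa}

We use the following facts about games without costs.

\begin{prop}
\label{prop:classical}
\leavevmode
\begin{enumerate}
\item Parity games are determined with uniform positional winning strategies
for both players~\cite{EJ91,Zie98}. Deciding the winner is in $\up\cap\coup$,
and hence in $\np\cap\conp$~\cite{Jur98}.
\item Streett games with $d$ pairs are determined. Player~$0$ has a uniform
winning strategy of size $d!$ and Player~$1$ has a uniform positional
one~\cite{DJW97,Zie98}. They can be solved in time
$O(mn^{d+1}d\,d!)$~\cite{PP06}.
\end{enumerate}
\end{prop}

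\section{Solving Games with Costs via Classical Games}
\label{sec:reset}

This section turns a game $\game$ with any of the four cost conditions into a
classical game $\rgame$, and transfers the wins of Player~$1$ back to $\game$.

A \emph{tracker} consists of a finite set $M$ of states, each of which
\emph{stores} a set of types, and of functions $\init\colon V\to M$ and
$\upd\colon M\times V\to M$. Its run on a play $\rho$ is given by
$s_0=\init(\rho_0)$ and $s_{k+1}=\upd(s_k,\rho_{k+1})$. We require that every
type stored by $s_k$ is the type of a request that is open at position $k$.

Fix a tracker. The \emph{reset game} has three kinds of vertices: the vertices
$v\in V$, \emph{configurations} $(v,s)$, and \emph{checkpoints} $[v,s]$, where
$s\in M$. A configuration $(v,s)$ belongs to the owner of $v$ in $\game$, and
everything else belongs to Player~$0$. The edges are
\begin{align*}
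v&\to(v,\init(v)), & (u,s)&\to[v,\upd(s,v)]\quad\text{for }(u,v)\in E,\\
[v,s]&\to(v,s), & [v,s]&\to v\quad\text{(a \emph{reset}).}
\end{align*}
In words, the tracker runs along the play, and after each move Player~$0$ may
restart it. The winning condition is the Streett condition with the pairs
\[
\widehat Q_c=(Q_c\times M)\cup\{(v,s)\mid v\in I_c\text{ and $s$ stores $c$}\},
\qquad \widehat P_c=P_c\times M\qquad(c\in C),
\]
and the additional pair $(V,\emptyset)$, which allows only finitely many
resets. The second part of $\widehat Q_c$ contains the repeated requests. This
game has at most $3|M|n$ vertices and $4|M|m$ edges.

Deleting the resets and the additional pair gives the \emph{reset-free game}.
There, every vertex other than a configuration has a single successor and can
be bypassed, which leaves $|M|n$ vertices and $|M|m$ edges.

Let $\rgame$ be the reset-free game if $\game$ is bounded, and the reset game
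otherwise. A play of $\rgame$ that starts in $V$ passes through configurations
$(\rho_0,s_0),(\rho_1,s_1),\dots$, where $\rho$ is a play of $\game$. It
\emph{resets at position $k$} if it takes a reset just before $(\rho_k,s_k)$.

\begin{lem}
\label{lem:one}
If Player~$1$ wins $\rgame$ from $v\in V$, then he wins $\game$ from $v$.
\end{lem}

\begin{proof}
He simulates a play of $\rgame$ that follows his winning strategy. To do so, he
has to make up the decisions of Player~$0$ at the checkpoints. Let $t$ be the
position of the latest reset, initially $t=0$. If $\game$ is bounded, there is
nothing to decide. Otherwise, he resets as soon as some request raised at a
position $\ge t$ is still open and has already accumulated cost greater
than~$t$.

Suppose that Player~$0$ wins the resulting play $\rho$ of $\game$. Infinitely
many resets would exhibit arbitrarily late requests of arbitrarily large cost,
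so $t$ reaches a final value. From there on, the tracker performs its run on
$\rho_t\rho_{t+1}\cdots$. Every request raised in this suffix has finite cost:
by the winning condition if $\game$ is bounded, and otherwise because it
triggers no reset.

Let $c$ be a type such that $\rho$ visits $P_c$ finitely often. Then $\rho$
visits $Q_c$ finitely often. If $c$ is ever stored after both position $t$ and
the last visit to $P_c$, then some request of type $c$ in the suffix is never
answered. Its cost is finite, so $\rho$ visits $I_c$ finitely often. Whether or
not this happens, $\widehat Q_c$ is visited finitely often. Thus the simulated
play satisfies all pairs of $\rgame$, a contradiction.
\end{proof}

If $\game$ is bounded and the strategy for $\rgame$ is positional, then this
simulation uses only the tracker as its memory.

The next lemma serves only to obtain the running times in the exact form given
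in~\cite{FZ14}. Nothing else depends on it.

\begin{lem}
\label{lem:iterate}
The set of $v\in V$ from which Player~$0$ wins the reset game can be computed
by solving $n$ copies of the reset-free game, in each of which some
configurations are made into winning sinks for her.
\end{lem}

\begin{proof}
Let $X_j$ be the set of $v\in V$ from which she can win with fewer than $j$
resets, so that $\emptyset=X_0\subseteq X_1\subseteq\cdots$. With at most $j$
resets to spend, she can afford the first one exactly at the vertices of $X_j$.
Hence $v\in X_{j+1}$ if and only if she wins from $(v,\init(v))$ in the
reset-free game with winning sinks $X_j\times M$. As each $X_j$ determines the
next, the chain is constant from $X_n$ on. Finally, she has a finite-state
winning strategy, and under it the number of resets is bounded, since otherwise
Player~$1$ could repeat a cycle containing a reset. So $X_n$ is the required
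set.
\end{proof}

\section{Parity Games with Costs}
\label{sec:parity}

We now let $\game$ be a parity game with costs, bounded or not, and extract a
positional strategy from $\rgame$. The tracker keeps the largest open request:
$M=\col(V)$, $\init(v)=\col(v)$, and
\[
\upd(s,v)=\begin{cases}
\max(s,\col(v)) & \text{if $s$ is odd,}\\
\col(v) & \text{if $s$ is even.}
\end{cases}
\]
An odd state $s$ stores the type $s$, and an even state stores nothing. This is
a tracker, because an odd state is a color that has occurred and has not been
exceeded since. Every configuration $(v,s)$ produced by $\init$ or $\upd$
satisfies
\begin{equation}
\label{eq:conf}
s\ge\col(v),\quad\text{with equality if $s$ is even.}
\end{equation}

With this tracker, $\rgame$ is a parity game. Indeed, the pairs
$(\widehat Q_c,\widehat P_c)$ say that the largest color occurring infinitely
often, as the color of a vertex or as a repeated request, is even. When a
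configuration contributes two colors, only the larger one matters.
By~\eqref{eq:conf}, the condition is therefore given by the coloring
\[
\rcol(v,s)=\begin{cases}
s & \text{if } v\in I,\\
\col(v) & \text{otherwise,}
\end{cases}
\]
where checkpoints get color $0$ and the vertices of $V$ get an odd color above
all others.

For instance, in Example~\ref{exa:loop} the self-loop has color $1$ in $\rgame$
as long as the request is stored. Player~$1$ wins $\rgame$ by waiting there
until Player~$0$ resets, and then going round again.

\begin{lem}
\label{lem:positional}
Player~$0$ has a positional strategy that wins $\game$ from every vertex of
$W=V\cap W_0(\rgame)$.
\end{lem}

\begin{proof}
Let $\rsigma$ be a uniform positional winning strategy for her in $\rgame$. Let
$H$ be the set of configurations on plays that start in $W$ and follow
$\rsigma$. Call $x\to y$ a \emph{step} if $x$ and $y$ are consecutive
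configurations on such a play. As $\rsigma$ is positional, Player~$1$ can reach
any cycle of steps and repeat it forever. So such a cycle contains no reset,
and its largest color is even. In particular,
\[
r(x)=\text{the largest number of resets on a sequence of steps from $x$}
\]
is finite for $x\in H$. No step increases $r$, and a step with a reset
decreases it.

For each vertex $v$ occurring in $H$, take the configurations $(v,s)\in H$ with
the least value of $r$, and let $(v,\mu(v))$ be the one among them with the
largest $s$. \emph{At $v\in V_0$, Player~$0$ makes the move that $\rsigma$
makes at $(v,\mu(v))$.} At vertices not occurring in $H$, fix any move.

Let $\rho$ start in $W$ and follow this strategy. Write $\mu_k=\mu(\rho_k)$ and
$x_k=(\rho_k,\mu_k)$. By induction on $k$, the configuration $x_k$ is defined
and there is a step $x_k\to y_k$, where $y_k$ has first component $\rho_{k+1}$.
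The choice of $\mu$ gives
\[
r(x_{k+1})\le r(y_k)\le r(x_k).
\]
So from some position $t$ on, these numbers are all equal. If $\game$ is
bounded, then $r=0$ and we take $t=0$. For $k\ge t$, the step $x_k\to y_k$
contains no reset, so $y_k=(\rho_{k+1},\upd(\mu_k,\rho_{k+1}))$. Moreover $y_k$
has the least value of $r$ at its vertex, so it competed in the choice of
$\mu_{k+1}$. Hence
\begin{equation}
\label{eq:mono}
\mu_k\le\upd(\mu_k,\rho_{k+1})\le\mu_{k+1}
\qquad\text{whenever $k\ge t$ and $\mu_k$ is odd.}
\end{equation}
Let $F=\{v\mid\mu(v)\text{ is even}\}$. The suffix
$\rho'=\rho_t\rho_{t+1}\cdots$ has two properties.

\smallskip
(a) \emph{Every request is answered no later than at the next visit to $F$.}
If the request is raised at position $j$ and that visit is at position $k$,
then \eqref{eq:conf} and~\eqref{eq:mono} give
$\col(\rho_j)\le\mu_j\le\dots\le\mu_k=\col(\rho_k)$, and the last number is
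even.

\smallskip
(b) \emph{If an infix $\rho_j\cdots\rho_k$ with $j<k$ and $\rho_j=\rho_k$
avoids $F$, then it avoids $I$ and its largest color is even.} Since
$\mu_j=\mu_k$, the inequalities~\eqref{eq:mono} are equalities along the infix.
So $x_j\to\dots\to x_k$ is a cycle of steps with a constant odd state $s$.
By~\eqref{eq:conf}, none of its colors exceeds $s$. A vertex of $I$ would
contribute the color $s$, which is impossible because the largest color is
even. Hence $\rcol$ agrees with $\col$ on the cycle, and (b) follows.

\smallskip
By (b), no vertex of $I$ recurs in $\rho'$ unless $F$ is visited. Together with
(a), this shows that every request of $\rho'$, answered or not, has cost at
most $n$. If $\rho'$ visits $F$ infinitely often, then all its requests are
answered by (a). Otherwise, the largest color occurring infinitely often is the
largest color of an infix as in (b). It is therefore even, and all but finitely
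many requests are answered. In both cases $\rho'$ satisfies the bounded
cost-parity condition, so Player~$0$ wins $\rho$.
\end{proof}

In the following, $T(n,m,d)$ bounds the time for solving classical games with
at most $n$ vertices, $m$ edges, and $d$ colors or pairs. As usual, it is at
least the size of the input.

\begin{thm}
\label{thm:parity}
Parity games with costs and bounded parity games with costs have the following
properties.
\begin{enumerate}
\item They are determined, and Player~$0$ has a uniform positional winning
strategy.
\item Deciding the winner from a given vertex is in $\np\cap\conp$, and even in
$\up\cap\coup$.
\item If parity games can be solved in time $T(n,m,d)$, then parity games with
costs can be solved in time $O(T(3dn,4dm,d+2))$ and also in time
$O(n\cdot T(dn,dm,d+1))$. Bounded ones can be solved in time $O(T(dn,dm,d))$.
\item In a bounded game with $\ell$ odd colors, Player~$1$ has a uniform
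winning strategy of size $\ell+1$.
\end{enumerate}
\end{thm}

\begin{proof}
Since $\rgame$ is determined, Lemmas~\ref{lem:one} and~\ref{lem:positional}
give $W_i(\game)=V\cap W_i(\rgame)$ for both players, as well as (1). The
parity game $\rgame$ can be built in polynomial time, which gives (2). For (3),
solve $\rgame$, or apply Lemma~\ref{lem:iterate} with sinks of color $0$. For
(4), use the remark after Lemma~\ref{lem:one} and merge the even states of the
tracker into one. This loses nothing, as by~\eqref{eq:conf} an even state can
be read off the current vertex, and $\upd$ does not depend on its value.
\end{proof}

\section{Streett Games with Costs}
\label{sec:streett}

We turn to arbitrary pairs, each with its own costs.

\begin{thm}
\label{thm:streett}
Streett games with costs and bounded Streett games with costs have the
following properties.
\begin{enumerate}
\item They are determined, and Player~$0$ has a uniform winning strategy of
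size $2^d(d+1)!$.
\item Deciding the winner from a given vertex is $\exptime$-complete.
\item If Streett games can be solved in time $T(n,m,d)$, then Streett games
with costs can be solved in time $O(T(3\cdot2^dn,4\cdot2^dm,d+1))$ and also in
time $O(n\cdot T(2^dn,2^dm,d))$. Bounded ones can be solved in time
$O(T(2^dn,2^dm,d))$.
\item In a bounded game, Player~$1$ has a uniform winning strategy of
size~$2^d$.
\end{enumerate}
\end{thm}

This time the tracker stores the types of all open requests. Its states are the
sets $s\subseteq C$, each storing its elements, and
\[
\upd(s,v)=\bigl(s\cup\{c\mid v\in Q_c\}\bigr)\setminus\{c\mid v\in P_c\},
\qquad \init(v)=\upd(\emptyset,v).
\]

\begin{lem}
\label{lem:pump}
If Player~$0$ wins $\rgame$ from $W\subseteq V$ with a strategy $\rsigma$ of
size $N$, then she wins $\game$ from $W$ with a strategy of size $2^dN$.
\end{lem}

\begin{proof}
She simulates $\rsigma$, including its resets. Her memory holds the states of
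the tracker and of $\rsigma$ at the current configuration. Let $\rho$ be a
resulting play from $W$, and let $t$ be the position of the last reset in the
simulated play, or $t=0$ if there is none.

Consider a request of type $c$ raised at a position $\ge t$. While it is open,
$\widehat P_c$ is not visited and $c$ is stored, so every visit to
$Q_c\cup I_c$ is a visit to $\widehat Q_c$. If two of these visits agreed in
the vertex and in her memory, Player~$1$ could repeat the part between them
forever and defeat $\rsigma$. So there are at most $n2^dN$ of them. Hence the
request has cost at most $n2^dN+1$, and if it is never answered, then only
finitely many requests of type $c$ follow it. Thus $\rho_t\rho_{t+1}\cdots$
satisfies the bounded cost-Streett condition, and she wins $\rho$.
\end{proof}

The lower bound is due to Chatterjee, Henzinger, and Horn (see~\cite{CHH11} and
the account in~\cite{FZ14}). We include a proof for completeness and claim no
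novelty for it.

\begin{lem}
\label{lem:hard}
Deciding the winner of a Streett game with costs, bounded or not, is
$\exptime$-hard, even if $I_c=V$ for all $c$.
\end{lem}

\begin{proof}
Every language in $\exptime$ is accepted by a one-tape alternating Turing
machine in polynomial space~\cite{CKS81}. We may assume that all its
computations end in an accepting or a rejecting state. Given an input, we build
a game of polynomial size with one type $(i,a)$ for each tape cell $i$ and
symbol $a$. The open requests will spell out the tape.

A round begins at a vertex \emph{start}, which requests the initial tape
contents and leads to $(q_0,1)$. In general, the vertex $(q,i)$ stands for
control state $q$ and head position $i$. If $q$ is accepting, then $(q,i)$
leads to a vertex \emph{end}, which answers all types and leads to
\emph{start}. If $q$ is rejecting, then $(q,i)$ is a sink that requests all
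types and answers none. Otherwise, the play proceeds as follows.
\begin{enumerate}
\item Player~$0$ claims that cell $i$ holds a symbol $a$, by moving to a vertex
$(q,i,a)$ that answers $(i,a)$.
\item Player~$1$ may challenge the claim by moving to a vertex $z_i$, which
answers the types of all cells other than $i$. This vertex is his, and has a
self-loop and an edge to \emph{end}.
\item If he does not, a transition for $(q,a)$ is chosen, by her if $q$ is
existential and by him otherwise. If it writes $a'$, enters state $q'$, and
moves the head to $i'$, then the play passes through a vertex requesting
$(i,a')$ and arrives at $(q',i')$.
\end{enumerate}
As long as the claims in the current round are true, the open types at $(q,i)$
are exactly the tape contents. So challenging a true claim answers all
requests, whereas challenging the first false claim leaves a request open for
as long as the play stays in $z_i$.

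If the input is accepted, Player~$0$ tells the truth and chooses transitions
that preserve acceptance. Computations have bounded length, so all requests are
answered within a fixed number of steps, and she wins under both conditions. If
it is rejected, Player~$1$ chooses transitions that preserve rejection. In
round $j$ he challenges the first false claim and takes the self-loop $j$
times. Then the play reaches a rejecting sink or contains arbitrarily late
requests of arbitrarily large cost, and he wins under both conditions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:streett}]
The Streett game $\rgame$ has at most $d+1$ pairs.
Proposition~\ref{prop:classical} and Lemmas~\ref{lem:one} and~\ref{lem:pump}
give $W_i(\game)=V\cap W_i(\rgame)$ for both players, as well as (1) and (4).
For (3), solve $\rgame$ or apply Lemma~\ref{lem:iterate}. The algorithm of
Proposition~\ref{prop:classical} solves $\rgame$ in time
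$m\cdot(2^dn)^{O(d)}$, which together with Lemma~\ref{lem:hard} gives (2).
\end{proof}

\section{Conclusion}

A game with costs is a classical game in which costs repeat the open requests
and Player~$0$ may have them forgotten finitely often. This description yields
all the upper bounds of~\cite{FZ14} on time and memory.
Table~\ref{tab:sizes} compares the classical games that have to be solved. As a
by-product of using fewer Streett pairs, the memory bound for Player~$0$ drops
from $2^d(2d)!$ to $2^d(d+1)!$.

\begin{table}[ht]
\centering
\begin{tabular}{lll}
\toprule
condition & games solved in~\cite{FZ14} & games solved here\\
\midrule
bounded cost-parity & $1\times(dn,dm,d+2)$ & $1\times(dn,dm,d)$\\
cost-parity & $n\times(dn,dm,d+2)$ & $1\times(3dn,4dm,d+2)$\\
 & & or $n\times(dn,dm,d+1)$\\
\midrule
bounded cost-Streett & $1\times(2^dn,2^dm,2d)$ & $1\times(2^dn,2^dm,d)$\\
cost-Streett & $n\times(2^dn,2^dm,2d)$ & $1\times(3\cdot2^dn,4\cdot2^dm,d+1)$\\
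 & & or $n\times(2^dn,2^dm,d)$\\
\bottomrule
\end{tabular}
\medskip
\caption{Number of classical games, and their size as (vertices, edges, colors
or pairs).}
\label{tab:sizes}
\end{table}

We have not revisited the examples in~\cite{FZ14} that bound the memory of
Player~$1$ in bounded games from below; they are independent of the arguments
above. For Player~$0$ in Streett games with costs, our bound still exceeds the
lower bound $d!$ inherited from classical Streett games~\cite{DJW97}. It would
be interesting to know whether a choice of representatives as in
Lemma~\ref{lem:positional} closes this gap.

\end{document}
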